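# Conductivity Bounds on the Fermi Step of Lithium at Mbar Pressures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the optical conductivity of independent electrons limits the sharpness of their momentum distribution. The inequality holds for every ionic structure and to all orders in a local or non-local potential, and its frequency kernel is optimal. It turns the measured conductivity of liquid lithium at 1 Mbar into a quantitative exclusion of nearly free electron behavior. With the oscillator strength of one electron per atom, either the conductivity exceeds its dc value at some frequency, or the Fermi step is wider than thermal and spans at least 12% of the Fermi wavevector.

PACS numbers: 72.15.Cz, 62.50.-p, 71.22.+i

Under ordinary conditions lithium is a textbook nearly free electron metal [1], and its liquid is described by Ziman's weak scattering theory [2]. Neaton and Ashcroft predicted that compression undoes this simplicity [3]. Shock experiments found a steep loss of conductivity [4,5], and the solid was later seen to become semiconducting [6]. Bastea and Bastea [5] followed the liquid to 1.8 Mbar and concluded that their data are consistent with a departure from the nearly free electron picture. They did so by fitting an effective mass in the Ziman formula, using a local pseudopotential and an approximate structure factor. First principles simulations have since reproduced the loss of conductivity [7,8]. They associate it with electron localization and, above 1.5 Mbar, with tetrahedral order [8]. These analyses show that particular models account for the data, but not what every model must contain. Here we derive such a statement, for all one-electron Hamiltonians and all arrangements of the ions. We report no new measurements. What we strengthen is the conclusion of Ref. [5], from consistency to a proved alternative with explicit numbers.

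The idea that a short mean free path blurs the Fermi surface goes back to Ioffe and Regel [9] and to Edwards' perturbation theory [10]. The f-sum rule gives an estimate of the saturation conductivity [11], and a rigorous mean free path bound is known for lattice models with an assumed Drude form of the response [12]. Our method adapts the quantum Cramér-Rao inequality [13]. The quantum Fisher information entering that inequality is known to be a thermally weighted integral of a response function [14], and such integrals extend the Souza-Wilkens-Martin sum rule [15] to finite temperature [16]. To our knowledge they have not been used to bound the momentum distribution. Equations (3), (10) and (12) below do this, with no assumption on the scattering strength.

We use atomic units with $k_B=1$ and $T>0$. The ions occupy arbitrary positions in a periodic cell of volume $\Omega$. The electrons move in $H=p^2/2+V$, where $V$ is any spin-independent potential, such as a screened non-local pseudopotential or a Kohn-Sham potential. At Bloch vector $\boldsymbol\kappa$ the Hamiltonian acts on the plane waves $\mathbf k=\boldsymbol\kappa+\mathbf G$. We require only that $V$ be dominated by the kinetic energy at large $k$ and depend smoothly on $\boldsymbol\kappa$.

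Let $\partial=\partial/\partial\kappa_x$, $v=\partial H$ and $\gamma=f(H)$, with $f$ the Fermi function at chemical potential $\mu$. For eigenvalues $E_i$ of $H$ we write

$$
f_i=f(E_i),\qquad \omega_{ij}=E_j-E_i,\qquad K_{ij}=\frac{f_i-f_j}{\omega_{ij}}\ge0,
$$

with $K_{ij}=-f'(E_i)$ when $\omega_{ij}=0$. Angular brackets denote $2/\Omega$ times the average over $\boldsymbol\kappa$ and over any ensemble of ionic configurations. We abbreviate $\int_k=2\int d^3k/(2\pi)^3$. The momentum distribution $n(\mathbf k)$ is the configuration average of $\gamma_{\mathbf{GG}}(\boldsymbol\kappa)$. The Kubo-Greenwood conductivity [17] is the even function

$$
\sigma(\omega)=\pi\Big\langle\sum_{ij}|v_{ij}|^2K_{ij}\,\delta(\omega-\omega_{ij})\Big\rangle . \tag{1}
$$

Its total weight defines the oscillator strength $z$ per valence electron,

$$
\int_0^\infty\sigma\,d\omega=\frac{\pi}{2}\,z\,n_e , \tag{2}
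$$

where $n_e=k_F^3/3\pi^2$ is the valence density. Every local pseudopotential has $z=1$, a parabolic band of mass $m^*$ has $z=m/m^*$, and all-electron lithium has $z=3$.

We measure the sharpness of $n(\mathbf k)$ by its Fermi-Dirac Fisher information $J$. Our main result is

$$
J\equiv\int_k\frac{(\partial n/\partial k_x)^2}{n(1-n)}\;\le\;F\equiv\frac{8}{\pi}\int_0^\infty\sigma(\omega)\,\frac{\tanh(\omega/4T)}{\omega}\,d\omega . \tag{3}
$$

To prove it, take a real bounded function $u(\mathbf k)$ of compact support. Let $A$ be the operator that is diagonal in plane waves with entries $u(\boldsymbol\kappa+\mathbf G)$. The exact derivative of the density matrix is $(\partial\gamma)_{ij}=-K_{ij}v_{ij}$, so

$$
\int_k u\,\frac{\partial n}{\partial k_x}=\langle{\rm Tr}\,A\,\partial\gamma\rangle=-\Big\langle\sum_{ij}A_{ji}v_{ij}K_{ij}\Big\rangle . \tag{4}
$$

Define $h_{ij}=(f_i+f_j)/2$ and $c_{ij}=h_{ij}(1-h_{ij})$. We need two estimates. The first is

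$$
\Big\langle\sum_{ij}|A_{ij}|^2c_{ij}\Big\rangle\le Q\equiv\int_k u^2\,n(1-n). \tag{5}
$$

Indeed, $\sum|A_{ij}|^2h_{ij}={\rm Tr}\,A^2\gamma=\sum_{\mathbf G}u^2\gamma_{\mathbf{GG}}$. Also, $\sum|A_{ij}|^2h_{ij}^2$ is the squared Hilbert-Schmidt norm of $(A\gamma+\gamma A)/2$. Keeping only the diagonal of this operator in the plane wave basis shows that the sum is at least $\sum_{\mathbf G}u^2\gamma_{\mathbf{GG}}^2$. We subtract the two expressions and average. The concavity of $t(1-t)$ then gives Eq. (5).

The second estimate is

$$
\frac{K_{ij}}{c_{ij}}\le\frac{4\tanh(\omega_{ij}/4T)}{\omega_{ij}} . \tag{6}
$$

Both sides equal $1/T$ at $\omega_{ij}=0$. By symmetry we may otherwise take $\omega_{ij}>0$. Put $d=(f_i-f_j)/2$ and drop the indices on $h$ and $c$. The form of the Fermi function and the convexity of ${\rm artanh}$ on $[0,1)$ give

$$
\frac{\omega_{ij}}{T}=\ln\frac{f_i(1-f_j)}{f_j(1-f_i)}=2\,{\rm artanh}\frac dh+2\,{\rm artanh}\frac d{1-h}\ge4\,{\rm artanh}\frac d{2c},
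$$

which is Eq. (6).

We now apply the Cauchy-Schwarz inequality to Eq. (4) with weights $c_{ij}$. Using Eqs. (5), (6) and (1),

$$
\Big(\int_k u\,\frac{\partial n}{\partial k_x}\Big)^2\le Q\,\Big\langle\sum_{ij}|v_{ij}|^2\frac{K_{ij}^2}{c_{ij}}\Big\rangle\le QF . \tag{7}
$$

Choosing $u=(\partial n/\partial k_x)/[n(1-n)]$ on a growing sequence of balls proves Eq. (3).

For the bulk liquid we assume as usual that $n(\mathbf k)$, the measure $\sigma\,d\omega$ and the density of states converge as $\Omega\to\infty$, with $z$ bounded. Equation (7) survives this limit, because the derivative can be moved onto a smooth $u$ and the kernel of $F$ is continuous and vanishes at infinity. Equation (3) therefore holds in the bulk as well.

The kernel in Eq. (3) cannot be lowered at any frequency. For free electrons $\sigma=\pi n_e\delta(\omega)$, and both sides equal $n_e/T$. For a given $\omega_0>0$, let $V$ couple only the pairs $\mathbf k$, $\mathbf k-\mathbf G$ with $\mathbf k$ in a small ball. On a smaller ball choose the $2\times2$ block of $H$ to be

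$$
\mu+\frac{\omega_0}{2}(\tau_z\cos\phi+\tau_x\sin\phi),\qquad \phi=\frac\pi2+\epsilon\,b(\mathbf k)\sin\frac{k_x}{\epsilon^2}.
$$

Here $\tau_{x,z}$ are Pauli matrices and $b$ is a smooth bump supported in the smaller ball. Outside that ball $H$ is kept independent of $\epsilon$. With $t=\tanh(\omega_0/4T)$, the two occupations are $(1\mp t\cos\phi)/2$. The block contributes

$$
\int_k\frac{2t^2\sin^2\phi\,(\partial\phi)^2}{1-t^2\cos^2\phi}\quad\text{to }J,\qquad\int_k2t^2(\partial\phi)^2\quad\text{to }F,
$$

and all of its spectral weight lies at $\pm\omega_0$. As $\epsilon\to0$ both contributions grow like $\epsilon^{-2}$ and their ratio tends to one, while all other terms stay fixed. Hence no bounded kernel that is smaller at $\omega_0$ can be used in Eq. (3).

We next convert Eq. (3) into a bound on the width of the Fermi step in an isotropic liquid. Let $\sigma_m$ be the supremum of $\sigma(\omega)$, and define a length $\ell$ by

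$$
\sigma_m=\frac{k_F^2\,\ell}{3\pi^2}. \tag{8}
$$

For a Drude metal $\ell$ is the transport mean free path, but no line shape is assumed here. The kernel of $F$ decreases with frequency. At fixed $\sigma_m$ and $z$, $F$ is therefore largest when $\sigma=\sigma_m$ up to $W=\pi zn_e/2\sigma_m$ and vanishes beyond. This gives

$$
J\le\frac8\pi\,\sigma_m\Lambda(x),\qquad\Lambda(x)=\int_0^x\frac{\tanh t}{t}\,dt,\qquad x=\frac{W}{4T}=\frac{\pi zE_F}{4T\,k_F\ell}, \tag{9}
$$

where $E_F=k_F^2/2$. The standard value $\ln(4e^{\gamma_E}/\pi)<0.8188$ of $\lim_{x\to\infty}[\Lambda(x)-\ln x]$, together with $1-\tanh t\le2e^{-2t}$, yields $\Lambda(x)\le\ln x+0.8188+e^{-2x}/x$.

Suppose that $n$ falls by $\Delta$ between $k_1$ and $k_2>k_1$. We define the relative width

$$
w=k_F\Big(\frac1{k_1}-\frac1{k_2}\Big),
$$

which equals $(k_2-k_1)/k_F$ when $k_1k_2=k_F^2$. Write $n=\sin^2(\theta/2)$ with $0\le\theta\le\pi$. Then $3\pi^2J=\int k^2\theta'^2\,dk$. Moreover

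$$
\Delta=\sin\frac{\theta_1+\theta_2}{2}\,\sin\frac{\theta_1-\theta_2}{2}
$$

implies $\theta_1-\theta_2\ge2\arcsin\Delta$, and the Cauchy-Schwarz inequality gives $(\theta_1-\theta_2)^2\le3\pi^2Jw/k_F$. Combining these with Eq. (9),

$$
w\;\ge\;\frac{\pi\,(\arcsin\Delta)^2}{2\,k_F\ell\,\Lambda(x)} . \tag{10}
$$

This form of the Ioffe-Regel criterion is valid at any scattering strength.

The factor $\Lambda$ is only about 3 in the shock experiments, but it diverges as $T\to0$. The divergence can be removed if the density of states is bounded. Let $D=g\,k_F/\pi^2$ be an upper bound on the thermal density of states $\langle\sum_i-f'(E_i)\rangle$ for chemical potentials within $W/100$ of $\mu$. Thus $g\simeq1$ for a degenerate free electron gas.

Take $u=(k_x/k)(k_1/k)^2$ for $k_1<k<k_2$ and zero elsewhere. Then $\|A\|\le1$, the left side of Eq. (4) has magnitude $k_1^2\Delta/3\pi^2$, and $Q\le k_1^4w/12\pi^2k_F$. We split the sum in Eq. (4) at $|\omega_{ij}|=sW$, with $0<s<1/100$. By the argument leading to Eq. (7), the square of the high frequency part is at most

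$$
Q\,\frac8\pi\int_{sW}^\infty\frac{\sigma}{\omega}\,d\omega\le\frac8\pi\,Q\,\sigma_m\ln(1+1/s).
$$

The square of the low frequency part is at most

$$
\Big\langle\sum_{\rm low}|v_{ij}|^2K_{ij}|\omega_{ij}|^{-1/2}\Big\rangle\Big\langle\sum_{\rm low}|A_{ij}|^2K_{ij}|\omega_{ij}|^{1/2}\Big\rangle . \tag{11}
$$

The first factor is bounded by $(4/\pi)\sigma_m\sqrt{sW}$. For the second, note that $K_{ij}|\omega_{ij}|$ is the integral of $-f'(\mu')$ over $\mu'$ between $E_i$ and $E_j$. For such $\mu'$, convexity of $t^{-1/2}$ gives

$$
|\omega_{ij}|^{-1/2}\le\tfrac12\big(|2(E_i-\mu')|^{-1/2}+|2(E_j-\mu')|^{-1/2}\big),
$$

and both energies lie within $sW$ of $\mu'$. We sum over one index using $\sum_j|A_{ij}|^2\le1$ and integrate over $\mu'$. The second factor is then at most $D\int_{-sW}^{sW}|2e|^{-1/2}de=2\sqrt2\,D\sqrt{sW}$.

In a finite cell one should replace $|\omega_{ij}|^{\pm1/2}$ in Eq. (11) by $(|\omega_{ij}|+\eta)^{\pm1/2}$. By Eqs. (5) and (6) this adds at most $\sqrt\eta\,Q/T$ to the second factor, and we let $\eta\to0$ after $\Omega\to\infty$.

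Adding the two parts and using $12\sqrt2<17$, we obtain

$$
\Delta\le\Big[\frac2\pi k_F\ell\,w\ln(1+1/s)\Big]^{1/2}+(17sq)^{1/2},\qquad q=\max\{1,\;zg\,(k_F/k_1)^4\}.
$$

The choice $s=\Delta^2/272q$ makes the last term $\Delta/4$, and hence

$$
w\;\ge\;\frac{9\pi}{32}\,\frac{\Delta^2}{k_F\ell\,\ln(1+272q/\Delta^2)} . \tag{12}
$$

The bound is uniform in temperature. It shows that the $1/k_F\ell$ broadening found in weak scattering theory [10] is a lower limit, up to a constant, at every scattering strength. At the temperatures of the lithium experiments Eq. (10) is the stronger result, and we use it below.

Electron-electron correlations can be included at the price of one further parameter. Replace $\gamma$ by the many-body Gibbs state with weights $p_i$, and replace $A$ by $\hat A=\sum u(\mathbf k)\hat n_{\mathbf k}$, summed over both spins. Subtract from $\hat A$ and from the current their mean values. Equations (1) and (4) keep their form, with $f_i\to p_i$ and no separate spin factor. The Cauchy-Schwarz inequality with weights $(p_i+p_j)/2$ then gives the Cramér-Rao bound [13,14]

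$$
\Big(\int_k u\,\frac{\partial n}{\partial k_x}\Big)^2\le\frac{{\rm Var}\,\hat A}{\Omega}\,\frac4\pi\int_0^\infty\sigma(\omega)\,\frac{\tanh(\omega/2T)}{\omega}\,d\omega .
$$

The variance is computed at fixed ions and $\boldsymbol\kappa$ and then averaged. If ${\rm Var}\,\hat A/\Omega\le\zeta Q$ for the functions $u$ used above, Eq. (10) holds with $\Lambda(x)$ replaced by $\zeta\Lambda(2x)/2$. For independent electrons Wick's theorem gives ${\rm Var}\,\hat A/\Omega=\langle\sum|A_{ij}|^2(c_{ij}+d^2)\rangle$. Since $d^2\le c_{ij}$, Eq. (5) shows that $\zeta=2$ suffices. We have no general bound on $\zeta$ for interacting electrons, so this extension is conditional.

We now turn to lithium. Near 1 Mbar and threefold compression Ref. [5] gives $\sigma_{dc}\simeq3.6\times10^3\,(\Omega\,{\rm cm})^{-1}$. The quoted uncertainties are 1% in the current, 5% in the voltage and 10% in the cross-section. Combining them in the least favorable way, we take

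$$
\sigma_{dc}\le4.3\times10^3\,(\Omega\,{\rm cm})^{-1}.
$$

The atomic unit of conductivity is $4.60\times10^4\,(\Omega\,{\rm cm})^{-1}$. Three times the initial density of $0.531\ {\rm g/cm^3}$ corresponds to $k_F=0.846$ and $E_F=0.358$. With $R=\sigma_m/\sigma_{dc}\ge1$ we thus have $k_F\ell\le3.27R$. Since $\Lambda(x)/x$ decreases with $x$, the right side of Eq. (10) decreases with $\ell$, and we may insert this upper limit. For the temperature we use only the range quoted for the whole series of experiments, 2000 to 7000 K. Table I lists the results.

**TABLE I.** Lower bounds from Eq. (10), rounded down, on the width $w$ of a drop $\Delta=0.8$ in lithium at 1 Mbar. The second column is the width over which the free electron Fermi function falls from 0.9 to 0.1.

| $T$ (K) | free electrons | $z=1$, $R=1$ | $z=1/2$, $R=1$ | $z=3$, $R=1$ | $z=1$, $R=2$ |
|---|---|---|---|---|---|
| 2000 | 0.039 | 0.120 | 0.151 | 0.091 | 0.075 |
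| 4000 | 0.078 | 0.151 | 0.202 | 0.107 | 0.101 |
| 7000 | 0.138 | 0.189 | 0.276 | 0.126 | 0.138 |

The nearly free electron description of a liquid metal makes two assertions. The first is that $n(k)$ is close to the free Fermi function. The second is that transport obeys a Boltzmann equation, so that $\sigma(\omega)$ is a positive combination of Lorentzians centered at zero frequency and $R=1$. Table I shows that the two cannot both hold at 1 Mbar. If $R=1$ and $z\le1$, then $w\ge0.12$ throughout the temperature range. The step then exceeds the free electron width by a factor of at least 3.0 at 2000 K, 1.9 at 4000 K and 1.3 at 7000 K. Conversely, keeping $w$ below 0.05 requires $k_F\ell>13$ even at 2000 K. The optical conductivity must then exceed $1.7\times10^4\,(\Omega\,{\rm cm})^{-1}$ at some frequency, about four times the largest admissible dc value.

The same inequality places no obstacle to nearly free electrons at normal pressure. Near the melting point the resistivity of the liquid is about $25\ \mu\Omega\,{\rm cm}$ [18], so $k_F\ell\simeq44$. Equation (10) then demands only $w\gtrsim0.020$, essentially the thermal width of 0.019.

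None of the adjustments available in a Ziman calculation affects the conclusion. The core radius, the screening and the structure factor do not appear in Eq. (10), which holds equally for paired, tetrahedral and uncorrelated ions. A heavier effective mass lowers $z$ and raises the bound. Non-locality enters only through $z$, and only logarithmically. At fixed $\sigma_m$, $z$ and $T$ the bound scales as $k_F/\Lambda(x)$ with $x\propto k_F^3$, so it increases with density whenever $\Lambda>3$. This condition is met for $z=1$ at 2000 K, where $\Lambda=3.43$, and the bound only grows as $T$ rises or $z$ falls. Hence $w\ge0.12$ also applies at all higher compressions, including the states up to 1.8 Mbar, wherever $z\le1$, $T\ge2000$ K and $\sigma_m\le4.3\times10^3\,(\Omega\,{\rm cm})^{-1}$.

The result has definite limits. It does not decide whether lithium has a broadened step, a conductivity peak at finite frequency, or both, and it neither confirms nor excludes ionic pairing. At the highest temperature its margin over thermal broadening is modest, and Table I shows that the margin is lost there for $R=2$ or $z=3$.

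An optical measurement on the shocked liquid would remove the dependence on $R$. Expanding the hyperbolic tangent in partial fractions gives

$$
F=\frac{16}{\pi}\sum_{j\ {\rm odd}}\frac{\tilde\sigma(2\pi jT)}{j},\qquad\tilde\sigma(\nu)=\frac2\pi\int_0^\infty\frac{\nu\,\sigma(\omega)}{\omega^2+\nu^2}\,d\omega ,
$$

where $j$ runs over the positive odd integers. Only the spectrum smoothed over $2\pi T$, which is at least 1 eV here, is therefore needed. The momentum distribution of lithium has been obtained by Compton scattering at normal pressure [19]. Extending such measurements to the compressed liquid would allow the two sides of Eq. (3) to be compared directly.

---

[1] F. Seitz, Phys. Rev. **47**, 400 (1935).

[2] J. M. Ziman, Philos. Mag. **6**, 1013 (1961).

[3] J. B. Neaton and N. W. Ashcroft, Nature **400**, 141 (1999).

[4] V. E. Fortov *et al.*, JETP Lett. **70**, 628 (1999); **74**, 418 (2001).

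[5] M. Bastea and S. Bastea, arXiv:cond-mat/0107119.

[6] T. Matsuoka and K. Shimizu, Nature **458**, 186 (2009).

[7] A. Kietzmann, R. Redmer, M. P. Desjarlais, and T. R. Mattsson, Phys. Rev. Lett. **101**, 070401 (2008).

[8] I. Tamblyn, J.-Y. Raty, and S. A. Bonev, Phys. Rev. Lett. **101**, 075703 (2008).

[9] A. F. Ioffe and A. R. Regel, Prog. Semicond. **4**, 237 (1960).

[10] S. F. Edwards, Philos. Mag. **3**, 1020 (1958); Proc. R. Soc. London A **267**, 518 (1962).

[11] O. Gunnarsson, M. Calandra, and J. E. Han, Rev. Mod. Phys. **75**, 1085 (2003).

[12] S. D. Chowdhury, S. A. Hartnoll, A. Hebbar, and R. Khondaker, arXiv:2509.18255.

[13] S. L. Braunstein and C. M. Caves, Phys. Rev. Lett. **72**, 3439 (1994).

[14] P. Hauke, M. Heyl, L. Tagliacozzo, and P. Zoller, Nat. Phys. **12**, 778 (2016).

[15] I. Souza, T. Wilkens, and R. M. Martin, Phys. Rev. B **62**, 1666 (2000).

[16] G. Ji *et al.*, arXiv:2507.14028; Y. Guan and B. Bradlyn, arXiv:2507.23028; see also D. Chowdhury, arXiv:2602.04953.

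[17] D. A. Greenwood, Proc. Phys. Soc. **71**, 585 (1958).

[18] T. C. Chi, J. Phys. Chem. Ref. Data **8**, 339 (1979).

[19] N. Hiraoka *et al.*, Phys. Rev. B **101**, 165124 (2020).
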